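\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks, linkcolor=blue, citecolor=blue]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}
\title{Non-recurrent exponential maps are rare:\\ A short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Aspenberg and Cui proved that the non-recurrent parameters of the exponential
family form a set of Lebesgue measure zero, and that they are limits of
hyperbolic parameters. We give short proofs of both results from classical
function theory alone. The singular orbit, viewed as a function of the
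parameter, is rescaled to a non-constant entire function, to which we apply
Liouville's theorem.
\end{abstract}

\section{Introduction and main results}

Consider the exponential maps
\[
f_\lambda(z)=\lambda e^z,\qquad \lambda\in\C\setminus\{0\}.
\]
Their dynamics is governed by the orbit of the singular value $0$. A parameter
$\lambda$ is \emph{non-recurrent} if $0$ belongs to the Julia set
$\J(f_\lambda)$ and the orbit of $0$ does not accumulate at $0$. This orbit may
be bounded, may tend to $\infty$, or may do neither. The purpose of this note
is to give a simple proof of the following result of Aspenberg and Cui
\cite{AC}.

\begin{theorem}\label{thm1}
The non-recurrent parameters form a subset of $\C$ of Lebesgue measure zero.
\end{theorem}

The case of a bounded singular orbit is due to Bade\'nska \cite{Ba}. The theorem
also covers the escaping parameters, which have Hausdorff dimension two by a
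result of Qiu \cite{Qiu}.

The proof in \cite{AC} starts from two substantial theorems. One is expansion
along the singular orbit, which Benini \cite{Be} derived from the
transcendental version of Ma\~n\'e's theorem due to Rempe and van Strien
\cite{RvS}. The other is a transversality result of Urba\'nski and Zdunik
\cite{UZ}. From there, a holomorphic motion of the post-singular set and a
series of distortion estimates bring a small parameter disk to a definite size,
and the blow-up property of the Julia set brings part of it close to $0$.

We do not assume either theorem. Each is proved below in about a page (Lemmas
\ref{expansion} and \ref{transversality}). The remainder of the argument is
replaced by one upper bound (Lemma \ref{rescaling}) and Liouville's theorem. We
need no holomorphic motion, no distortion control in the parameter plane and no
blow-up property, and bounded and unbounded orbits are treated together. The
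only fact used about the Julia set is that it is closed and completely
invariant.

\begin{remark}
Several of the ideas have earlier sources.
\begin{itemize}
\item The induction in Lemma \ref{expansion} is modelled on the proofs of
Ma\~n\'e's theorem in \cite{Ma,ST,RvS}, and periodicity is used to gain
compactness as in \cite{Be}. What shortens the argument is that we only pull
back disks centered on the singular orbit, with radii adapted to the smallest
derivative met so far. The covering argument then reduces to a comparison of
two disks.
\item Lemma \ref{transversality} uses Thurston's contraction principle for
quadratic differentials \cite{DH}. It was applied to transversality by Tsujii
\cite{Ts} and Levin \cite{Le}, and to exponential maps by Makienko and Sienra
\cite{MS}; see also \cite{UZ}. We claim no novelty for this method.
\item Entire rescaling limits of critical orbits appear in Kawahira's treatment
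\cite{Ka} of the similarity between the Mandelbrot set and Julia sets at
semi-hyperbolic parameters. The final appeal to the Lebesgue density theorem is
as in \cite{Ba,AC}.
\end{itemize}
\end{remark}

Call $\lambda$ \emph{hyperbolic} if $f_\lambda$ has an attracting cycle. The
second result of \cite{AC} follows with little further work.

\begin{theorem}\label{thm2}
Each non-recurrent parameter lies in the closure of the set of hyperbolic
parameters.
\end{theorem}

When the singular orbit is bounded, Dobbs \cite{Do} proved more: the parameter
is a density point of hyperbolic ones.

\section{Preliminaries}

We write $D(a,r)$ for the open disk with center $a$ and radius $r$, and
$\xi_n(\lambda)=f_\lambda^n(0)$. Each $\xi_n$ is an entire function of
$\lambda$, with $\xi_0=0$ and $\xi_{n+1}(\lambda)=\lambda e^{\xi_n(\lambda)}$.

From now on $\lambda_0$ is a non-recurrent parameter, and we put
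\[
f=f_{\lambda_0},\qquad a_n=f^n(0),\qquad A_n=Df^n(0).
\]
Since $f'=f$, we have $A_0=1$, $A_n=a_1\cdots a_n$ and
$Df^k(a_m)=A_{m+k}/A_m$. Since $f$ omits $0$, non-recurrence provides
$\Delta>0$ such that
\begin{equation}\label{nr}
|a_n|\geq\Delta\qquad\text{for all } n\geq1.
\end{equation}
We use Koebe's one-quarter and growth theorems in the following form: if
$\phi$ is univalent in $D(z,2\rho)$, then
\begin{equation}\label{koebe}
D\bigl(\phi(z),\tfrac14\rho|\phi'(z)|\bigr)\subset\phi\bigl(D(z,\rho)\bigr)
\subset D\bigl(\phi(z),4\rho|\phi'(z)|\bigr).
\end{equation}

\begin{lemma}[Expansion]\label{expansion}
There are $c>0$ and $\gamma>1$ such that $|A_{m+k}/A_m|\geq c\gamma^k$ for all
$m,k\geq0$.
\end{lemma}

\begin{proof}
Put
\[
\beta_k=\inf_{m\geq0}|Df^k(a_m)|\geq\Delta^k,\qquad
b_k=\min_{0\leq j\leq k}\beta_j,\qquad \rho_k=\frac{\Delta b_k}{8}.
\]

\emph{Step 1. For all $m,k\geq0$ there is a holomorphic function $\phi_{m,k}$
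on $D(a_{m+k},2\rho_k)$ with $f^k\circ\phi_{m,k}=\mathrm{id}$ and
$\phi_{m,k}(a_{m+k})=a_m$.}

Such a function is univalent, and $|\phi_{m,k}'(a_{m+k})|\leq1/b_k$. By
\eqref{koebe} it therefore satisfies
\begin{equation}\label{small}
\phi_{m,k}\bigl(D(a_{m+k},\rho_k)\bigr)\subset D(a_m,\Delta/2).
\end{equation}
For $k=0$ we take the identity. Suppose that the functions exist for some $k$
and all $m$. We claim that $\phi_{m,k}$ has no zero if $m\geq1$. Indeed, the
only possible zero is $f^k(0)=a_k$. If it is a zero, then
$|a_k-a_{m+k}|<2\rho_k$, and both $\phi_{m,k}$ and $\phi_{0,k}$ are local
inverses of $f^k$ taking $a_k$ to $0$. They agree near $a_k$, and hence on the
intersection of their disks of definition. The midpoint of $a_k$ and $a_{m+k}$
is at distance less than $\rho_k$ from both centers, so by \eqref{small} its
image lies in $D(0,\Delta/2)\cap D(a_m,\Delta/2)$. This contradicts \eqref{nr}
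and proves the claim. As $\rho_{k+1}\leq\rho_k$, we can now define
$\phi_{m-1,k+1}$ as the branch of $\log(\phi_{m,k}/\lambda_0)$ taking
$a_{m+k}$ to $a_{m-1}$.

\emph{Step 2. We have $\beta_k/b_k\to\infty$.}

Otherwise there is $K$ such that for infinitely many $k\geq1$ we can find
$m=m(k)$ with $|Df^k(a_m)|\leq Kb_k$. By \eqref{koebe}, the set
$\phi_{m,k}(D(a_{m+k},\rho_k))$ contains $D(a_m,\eta)$, where
$\eta=\Delta/(32K)$. For $1\leq j\leq k$ we have $\rho_k\leq\rho_{k-j}$ and
$f^j\circ\phi_{m,k}=\phi_{m+j,k-j}$ on $D(a_{m+k},\rho_k)$. So \eqref{small}
and \eqref{nr} give
\begin{equation}\label{omit}
|f^j|\geq\Delta/2\quad\text{on } D(a_m,\eta)\qquad\text{for }1\leq j\leq k.
\end{equation}
Moreover, $\Delta\leq|f(a_m)|\leq Kb_k/\beta_{k-1}\leq K$, so $\re a_{m(k)}$ is
bounded. Translating $a_m$ by a multiple of $2\pi i$ preserves both
\eqref{omit} and membership in $\J(f)$, and suitable translates of the points
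$a_{m(k)}$ accumulate at some $a\in\J(f)$. Then $|f^j|\geq\Delta/2$ on
$D(a,\eta)$ for all $j\geq1$. By Montel's theorem $a\notin\J(f)$, a
contradiction.

\emph{Step 3. Conclusion.} If $b_k<b_{k-1}$, then $\beta_k=b_k$. By Step 2 this
happens only finitely often. Thus $b_k$ is eventually constant, and
$\beta_k\to\infty$. Choose $N$ with $\beta_N\geq2$. Since
$\beta_{j+k}\geq\beta_j\beta_k$, the lemma holds with $\gamma=2^{1/N}$ and
$c=b_N/2$.
\end{proof}

\section{Phase-parameter relation and rescaling}

\subsection{Transversality}

Differentiating the recursion for $\xi_n$ gives
$\lambda\xi_{n+1}'/\xi_{n+1}=1+\lambda\xi_n'$, and so, by induction,
\begin{equation}\label{phasepar}
\frac{\lambda_0\,\xi_{n+1}'(\lambda_0)}{a_{n+1}}=A_n\sum_{j=0}^n\frac1{A_j}.
\end{equation}
By Lemma \ref{expansion}, the series $L=\sum_{j\geq0}1/A_j$ converges
absolutely.

\begin{lemma}[Transversality]\label{transversality}
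We have $L\neq0$.
\end{lemma}

\begin{proof}
Let $\|\cdot\|$ be the norm of $L^1(\C)$. For $w\neq 0$ put
\[
f_*\varphi(w)=\frac1{w^2}\sum_{f(z)=w}\varphi(z).
\]
The triangle inequality and a change of variables give
\begin{equation}\label{contract}
\|f_*\varphi\|\leq\int_\C\frac1{|w|^2}\sum_{f(z)=w}|\varphi(z)|\,d^2w
=\|\varphi\|.
\end{equation}
Assuming $L=0$, we construct an integrable fixed point of $f_*$ and show that
it cannot exist.

For $a\neq0$ let $\theta_a(z)=1/(z(z-a))$, and put
$\psi_n=\theta_{a_n}-\theta_{a_1}$ for $n\geq1$. Let $\chi_a(z)$ be $z^{-2}$
for $|z|>|a|$ and $0$ elsewhere. Then $\|\theta_a-\chi_a\|$ is finite, and by
scaling it does not depend on $a$. Also
$\|\chi_{a_n}-\chi_{a_1}\|=2\pi\bigl|\log|a_n/a_1|\bigr|=2\pi|\re a_{n-1}|$.
Hence $\|\psi_n\|\leq C+2\pi|a_{n-1}|$ for a constant $C$. Since
$a_{n-1}/A_{n-1}=1/A_{n-2}$ for $n\geq2$, the series
\[
q=\sum_{n\geq1}\frac{\psi_n}{A_{n-1}}
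\]
converges absolutely in $L^1(\C)$.

The partial fraction expansion of the cotangent reads
$\sum_{k\in\Z}(u+2\pi ik)^{-1}=e^u/(e^u-1)-1/2$, where the sum is taken
symmetrically. Applying it to $\theta_a(z)=a^{-1}\bigl((z-a)^{-1}-z^{-1}\bigr)$,
we find
\[
f_*\theta_a(w)=\frac1{aw^2}\left(\frac{w}{w-f(a)}-\frac{w}{w-f(0)}\right)
=\frac{\theta_{f(a)}(w)-\theta_{a_1}(w)}{a}.
\]
Thus $f_*\psi_n=\psi_{n+1}/a_n-\psi_2/a_1$. Summing, and using $\psi_1=0$, we
get $f_*q=q-L\psi_2/a_1$.

Now suppose that $L=0$. Then $f_*q=q$ almost everywhere, and
\[
q(z)=\frac1z\sum_{n\geq1}\frac1{A_{n-1}(z-a_n)}.
\]
By \eqref{nr}, $q$ is meromorphic in $D(0,\Delta)$, with residue
$-\sum_{n\geq1}1/A_n=1$ at $0$. It is holomorphic in the left half-plane
$H=f^{-1}(D(0,\Delta))$, because $H$ contains no $a_n$ with $n\geq0$. It is not
identically zero in $H$, for otherwise $q=f_*q$ would vanish near $0$.

Equality holds in \eqref{contract} for $\varphi=q$. So for almost every $z$ the
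series $\sum_{k\in\Z}q(z+2\pi ik)$ converges absolutely, and its non-zero terms
all have the same argument. The meromorphic function $q(z+2\pi i)/q(z)$ on $H$
is therefore positive almost everywhere, and hence equal to a constant
$\tau>0$. But then
\[
\sum_{k\in\Z}|q(z+2\pi ik)|=|q(z)|\sum_{k\in\Z}\tau^k=\infty
\]
for almost every $z\in H$, a contradiction.
\end{proof}

\subsection{Rescaling}

We magnify the parameter plane around $\lambda_0$ and consider the entire
functions
\[
G_n(z)=\frac1{a_{n+1}}\,\xi_{n+1}\!\left(\lambda_0+\frac{\lambda_0z}{A_n}\right).
\]

\begin{lemma}[Entire limits]\label{rescaling}
A subsequence of $(G_n)$ converges locally uniformly in $\C$ to a non-constant
entire function.
\end{lemma}

\begin{proof}
By \eqref{phasepar} and Lemma \ref{transversality}, $G_n'(0)\to L\neq0$. So by
Montel's theorem it suffices to bound $G_n(z)$ for $|z|\leq R$ by a constant
independent of $n$. Put $t=z/A_n$ and
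\[
w_j=\xi_j(\lambda_0+\lambda_0t)-a_j,\qquad u_j=|t|+|w_j|,\qquad
s_j=\sum_{0\leq i<j}u_i .
\]
Then $|G_n(z)|=|(1+t)e^{w_n}|\leq e^{s_{n+1}}$. We have $w_0=0$ and
$w_{j+1}=a_{j+1}\bigl((1+t)e^{w_j}-1\bigr)$. Since
$|(1+t)e^{w_j}-1|\leq e^{u_j}-1\leq u_je^{u_j}$, it follows that
$u_{j+1}\leq|t|+|a_{j+1}|u_je^{u_j}$. By induction,
\[
u_j\leq|tA_j|\,e^{s_j}\sum_{i=0}^j\frac1{|A_i|}.
\]
For $j\leq n$, Lemma \ref{expansion} gives $|tA_j|\leq R\gamma^{j-n}/c$. With
$K=(R/c)\sum_{i\geq0}1/|A_i|$ we obtain
\begin{equation}\label{recursion}
s_0=0,\qquad s_{j+1}\leq s_j+K\gamma^{j-n}e^{s_j}\quad\text{for }0\leq j\leq n.
\end{equation}
Fix $\ell\geq1$ with $eK\sum_{i\geq\ell}\gamma^{-i}\leq1$. By \eqref{recursion}
and induction, $s_j\leq eK\sum_{i<j}\gamma^{i-n}\leq1$ as long as
$j\leq n+1-\ell$. At most $\ell$ steps remain, so $s_{n+1}\leq\Phi^\ell(1)$,
where $\Phi^\ell$ is the $\ell$-th iterate of $\Phi(s)=s+Ke^s$. This bound does
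not depend on $n$.
\end{proof}

\section{Non-recurrent parameters are rare}

The real part of a non-constant entire function is unbounded below, and $f$
maps points with very negative real part close to $0$. This gives the following
porosity statement.

\begin{proposition}\label{porous}
Let $\lambda_0$ be non-recurrent and $\delta>0$. There are $\kappa>0$, an
infinite set of indices $n$, radii $r_n\to0$ and disks
$B_n\subset D(\lambda_0,r_n)$ of radius $\kappa r_n$ such that
$|\xi_{n+2}|<\delta$ on $B_n$.
\end{proposition}

\begin{proof}
Pass to a subsequence along which $G_n\to G$ as in Lemma \ref{rescaling} and
$a_{n+1}/|a_{n+1}|\to\zeta$. Choose $M>0$ with
$2|\lambda_0|e^{-M\Delta}<\delta$. By Liouville's theorem there is a disk
$B=D(z_0,r)$ on whose closure $\re(\zeta G)<-M$. Put
\[
B_n=\lambda_0+\frac{\lambda_0}{A_n}B,\qquad
r_n=(|z_0|+r)\left|\frac{\lambda_0}{A_n}\right|,\qquad
\kappa=\frac{r}{|z_0|+r}.
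\]
For large $n$ in the subsequence and $\lambda\in B_n$, we have
$|\lambda|\leq2|\lambda_0|$ and
$\re\xi_{n+1}(\lambda)\leq-M|a_{n+1}|\leq-M\Delta$. Hence
$|\xi_{n+2}(\lambda)|\leq2|\lambda_0|e^{-M\Delta}<\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
For integers $k\geq1$ consider the closed sets
\[
E_k=\{\lambda\in\C:\ |\xi_n(\lambda)|\geq1/k\ \text{ for all } n\geq1\}.
\]
By \eqref{nr}, every non-recurrent parameter belongs to some $E_k$. By
Proposition \ref{porous} with $\delta=1/k$, it is not a density point of $E_k$.
By the Lebesgue density theorem, the points of $E_k$ that are not density
points of $E_k$ form a null set. So the non-recurrent parameters are contained
in a countable union of null sets.
\end{proof}

\section{Approximation by hyperbolic maps}

As in \cite{Do,AC}, we detect an attracting cycle from a very close return of
the singular orbit to $0$. Instead of constructing such a return, we obtain it
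from the mean value property of the functions $h_n=\log|\xi_n|$, $n\geq1$,
which are harmonic in $\C\setminus\{0\}$.

\begin{lemma}\label{return}
If $\lambda\neq0$ is not hyperbolic, then for all $n\geq0$,
\[
-h_{n+1}(\lambda)\leq n+1+\sum_{j=1}^n|h_j(\lambda)|.
\]
\end{lemma}

\begin{proof}
Let $P_j=\prod_{i=1}^j\max\{1,2|\xi_i(\lambda)|\}$ and $D=D(0,1/P_n)$. Since
$|e^w-1|\leq2|w|$ for $|w|\leq1$, induction gives
$|f_\lambda^j(z)-\xi_j(\lambda)|\leq P_j/P_n\leq1$ for $z\in D$ and $j\leq n$.
Hence $|f_\lambda^{n+1}|\leq e|\xi_{n+1}(\lambda)|$ on $D$. If
$e|\xi_{n+1}(\lambda)|<1/P_n$, then $f_\lambda^{n+1}$ maps $D$ into a compact
subset of $D$, and so has an attracting fixed point. Therefore
$e|\xi_{n+1}(\lambda)|\geq1/P_n$, and we take logarithms.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
The entire function $ze^{-z}$ takes the value $0$ only once, so by Picard's
theorem it takes the value $\lambda_0$ infinitely often. Thus $f_{\lambda_0}$
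has a fixed point of modulus greater than $3$. The multiplier of a fixed point
equals the point itself, so on any sufficiently small disk $U$ centered at
$\lambda_0$ it continues to a holomorphic family of repelling fixed points
$p(\lambda)$ with $|p(\lambda)|>3$. We show that $U$ contains a hyperbolic
parameter.

By \eqref{nr} and Proposition \ref{porous} with $\delta=\Delta/2$, the sequence
$(\xi_n)$ is not spherically equicontinuous at $\lambda_0$. Hence the functions
$\xi_n/p$, $n\geq1$, are not normal in $U$. They omit $0$ and $\infty$, so by
Montel's theorem one of them takes the value $1$ at some $\lambda_1\in U$. For
this parameter the singular orbit lands on $p(\lambda_1)$, and so $\lambda_1$
is non-recurrent. By \eqref{phasepar} and Lemma \ref{transversality}, both
applied at $\lambda_1$, there is $c_1>0$ such that for large $n$,
\begin{equation}\label{gradient}
|\nabla h_n(\lambda_1)|=\left|\frac{\xi_n'(\lambda_1)}{\xi_n(\lambda_1)}\right|
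\geq c_1|p(\lambda_1)|^n .
\end{equation}

Suppose that $U$ contains no hyperbolic parameter. Fix a circle in $U$ with
center $\lambda_1$ and radius $r$. Let $I_n$ be the mean of $|h_n|$ over this
circle, and let $T_n=I_1+\dots+I_n$. Since $|h|=h+2\max\{-h,0\}$, the mean
value property and Lemma \ref{return} give
\[
I_{n+1}\leq h_{n+1}(\lambda_1)+2(n+1)+2T_n .
\]
The sequence $h_n(\lambda_1)$ is bounded, so $T_{n+1}\leq3T_n+O(n)$, and
therefore $T_n=O(3^n)$. The Poisson formula now yields
$|\nabla h_n(\lambda_1)|\leq2I_n/r=O(3^n)$. This contradicts \eqref{gradient},
because $|p(\lambda_1)|>3$.
\end{proof}

\end{document}
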